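\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defini}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}
\newcommand\eps{\epsilon}

\title{Rational ellipticity of variationally complete actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact simply connected manifold with a variationally complete $G$-action. We prove that $M$ is rationally elliptic if and only if $M/G$ is flat, provided that faces of $M/G$ of odd multiplicity meet only at right angles. This extends a theorem of Mendes, Minuzzo and Radeschi, and each type of corner that we exclude occurs in a counterexample. In cohomogeneity two we drop all hypotheses and characterize rational ellipticity by an inequality of Gauss--Bonnet type. With $\ZZ_2$ coefficients, ellipticity and flatness are equivalent for every variationally complete action.
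\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact, simply connected Riemannian manifold, and $G$ is a compact connected Lie group acting on it by isometries. We say that a space $Y$ has \emph{polynomial} (resp.\ \emph{exponential}) \emph{growth} over a field $\KK$ if the function
\[
\beta_k(Y;\KK)=\sum_{i\le k}\dim H^i(Y;\KK)
\]
of $k$ does. The manifold $M$ is \emph{rationally elliptic} if $\pi_*(M)\otimes\QQ$ is finite dimensional, and \emph{rationally hyperbolic} otherwise. The first case occurs exactly when the loop space $\Omega M$ has polynomial growth over $\QQ$ \cite[\S33]{FHT01}.

Grove and Ziller \cite{GZ12} showed that $M$ is rationally elliptic if the action is polar with flat or spherical sections. They conjectured that hyperbolic sections force rational hyperbolicity. Grove, Wilking and Yeager \cite{GWY19} proved ellipticity when $M/G$ is a non-hyperbolic $2$-orbifold, and asked about the hyperbolic case in their Problem 2.6. Both questions concern \emph{variationally complete} actions, which by \cite{LT10} are those whose quotient is a good orbifold without conjugate points. The strongest answer known to us is the following.

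\begin{thm}[Mendes--Minuzzo--Radeschi {\cite[Theorem 1]{MMR25}}]\label{T:MMR}
Suppose that the action is variationally complete, with principal orbit $L=G/H$, and that
\begin{equation}\tag{P}
|\pi_0(H)|\text{ is odd}\qquad\text{or}\qquad H^1(L;\ZZ_2)=0.
\end{equation}
Then $M$ is rationally elliptic if and only if $M/G$ is flat.
\end{thm}

The same authors showed that (P) cannot simply be deleted, by giving rationally elliptic manifolds whose quotients are hyperbolic polygons. The goal of this paper is to locate the source of this failure.

The quotient of a variationally complete action is a Coxeter orbifold. We call its strata of codimension one and two \emph{faces} and \emph{corners}. If $L_s$ is an orbit over a face $s$, then $L\to L_s$ is a sphere bundle, and the dimension $m_s\ge1$ of the sphere is the \emph{multiplicity} of $s$. Let $\eps_s\in H^1(L;\ZZ_2)$ be the orientation character of the vertical tangent bundle. We call $s$ \emph{twisted} if $\eps_s$ is nontrivial. Two faces $s,t$ that meet do so at an angle $\pi/g$ with $g\in\{2,3,4,6\}$.

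\begin{defini}
A corner is \emph{special} if both of its multiplicities are odd and its angle is not $\pi/2$.
\end{defini}

The special corners are those whose type $(g;m_s,m_t)$ is $(3;1,1)$, $(6;1,1)$, or $(4;1,k)$ with $k$ odd.

\begin{mainthm}\label{T:A}
Suppose that the action is variationally complete and that $M/G$ has no special corner. Then $M$ is rationally elliptic if and only if $M/G$ is flat.
\end{mainthm}

Condition (P) rules out twisted faces, and every special corner lies on a twisted face (Lemma \ref{L:corner}). So Theorem \ref{T:A} contains Theorem \ref{T:MMR}. It also allows twisted faces, for which the energy functional used in \cite{MMR25} need not be perfect. For instance, the Grove--Ziller conjecture holds whenever the quotient is right-angled, with no assumption on the isotropy groups.

In cohomogeneity two we can deal with special corners as well. Define the \emph{rational order} of a corner $v$ of angle $\pi/g$, between faces $s$ and $t$, by
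\[
\nu(v)=\begin{cases}
1&\text{if $v$ is special and $g=3$,}\\
2&\text{if $v$ is special and $g\in\{4,6\}$,}\\
\infty&\text{if $g=2$, both faces are twisted, and $\eps_s=\eps_t$,}\\
\infty&\text{if $g=4$, $v$ is not special, and $s$ or $t$ is twisted,}\\
g&\text{otherwise.}
\end{cases}
\]

\begin{mainthm}\label{T:B}
Suppose that the action is variationally complete and $\dim M/G=2$. Then $M$ is rationally elliptic if and only if
\[
\sum_{v}\Big(1-\frac1{\nu(v)}\Big)\le 2,
\]
where $v$ runs over the corners of the polygon $M/G$.
\end{mainthm}

This decides rational ellipticity for every action in Problem 2.6 of \cite{GWY19}. It also accounts for the counterexamples of \cite{MMR25}: in those, all corners have rational order $1$, apart from at most two of rational order $2$.

If one changes the coefficients, no hypothesis is needed in any cohomogeneity.

\begin{mainthm}\label{T:C}
Suppose that the action is variationally complete. If $M/G$ is flat, then $\Omega M$ has polynomial growth over every field. Otherwise, $\Omega M$ has exponential growth over $\ZZ_2$.
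\end{mainthm}

For polar actions the first assertion is due to Grove and Ziller \cite{GZ12}. The second is the $\ZZ_2$ form of their conjecture. It follows quickly from the work of Bott and Samelson \cite{BS58} and a flatness lemma of \cite{MMR25}.

Our last theorem shows that the first two are sharp. It also gives counterexamples to the Grove--Ziller conjecture beyond cohomogeneity two.

\begin{mainthm}\label{T:D}
There exist compact, simply connected polar manifolds as follows.
\begin{enumerate}
\item For each type of special corner, a rationally elliptic one whose quotient is a hyperbolic quadrilateral with one corner of that type and three right angles.
\item For each $n\ge2$, a rationally elliptic one whose sections are $n$-dimensional and nonpositively curved, and whose Coxeter group is irreducible and not virtually abelian. For $n=3$ the sections can be taken to have constant curvature $-1$.
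\item Two with the same group $G$, isometric quotients and equal multiplicities, of which exactly one is rationally elliptic.
\end{enumerate}
\end{mainthm}

\begin{rem}
Part (3) sharpens \cite[Theorem 3]{MMR25}, where the groups and the multiplicities differ. We do not obtain a necessary and sufficient condition for rational ellipticity when $\dim M/G\ge3$ and special corners are present. Parts (2) and (3) show that such a condition would have to allow non-flat quotients in every dimension and take the classes $\eps_s$ into account.
\end{rem}

The proofs of Theorems \ref{T:A} and \ref{T:B} estimate the cohomology of the homotopy fiber $F$ of $L\to M$. Instead of constructing cycles in $F$ from critical points, we construct cocycles from Thom classes of the singular strata. A twisted face has no Thom class with rational coefficients, but the square of its twisted Thom class works equally well. This doubling is already visible in the cohomogeneity one computations of Grove and Halperin \cite{GH87}. Multiplying alternately by classes supported on two disjoint parts of the boundary, in the spirit of Chen's iterated integrals \cite{Che77}, then produces exponentially many classes.

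Section \ref{S:prelim} collects the facts we need about the quotient and its faces. Section \ref{S:growth} proves Theorem \ref{T:C}, and Section \ref{S:thom} contains the two growth estimates. Theorems \ref{T:A}, \ref{T:B} and \ref{T:D} are proved in Sections \ref{S:A}, \ref{S:B} and \ref{S:D}. Section \ref{S:entropy} records a consequence for topological entropy.

\section{Preliminaries on variationally complete actions}\label{S:prelim}

From now on the action is variationally complete. Cohomology has rational coefficients unless stated otherwise.

\subsection{The quotient}
We use the following results of \cite{LT10,Lyt10,AKLM07}, which are assembled in \cite[Section 2]{MMR25}. There are no exceptional orbits, and all slice representations are polar. The quotient $Q=M/G$ is isometric to $N/W$, where $N$ is complete, simply connected and without conjugate points, and $W$ is a discrete group generated by reflections. We identify $Q$ with a closed chamber in $N$. The reflections in its closed faces $Q_s$ form a Coxeter generating set $S$ of $W$.

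Let $g_{st}$ be the order of $st$. For $J\subset S$, the set $Q_J=\bigcap_{s\in J}Q_s$ is nonempty if and only if $J$ generates a finite group $W_J$ \cite[\S8.2]{Dav08}. For such $J$, let $Q_J^\circ$ be the relative interior of $Q_J$, and put
\[
O_J=\bigcup_{I\subset J}Q_I^\circ .
\]
The sets $O_J$ are open, $O_I\cap O_J=O_{I\cap J}$, and $O_\emptyset=Q^\circ$ is the interior of $Q$. Geodesics in $N$ are determined by their endpoints, so walls and chambers are convex. In particular, the segment from a point of $Q_I^\circ$ to a point of $Q_J^\circ$, with $I\subset J$, stays in $Q_I^\circ$ except at its end. Lifting these segments horizontally shows that the preimage of $O_J$ retracts equivariantly by deformation onto any orbit $G/K_J$ over $Q_J^\circ$.

Let $V_J$ be the normal space of the stratum over $Q_J^\circ$. It is a polar representation of $K_J$ with Weyl group $W_J$. As there are no exceptional orbits, $K_J$ and its identity component $K_J^0$ have the same orbits in $V_J$, so $K_J=K_J^0H$. We have $\dim V_s=m_s+1$. For a corner $v=\{s,t\}$ with $g=g_{st}$ we have
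\begin{equation}\label{E:codim}
d_v:=\dim V_v=2+g(m_s+m_t)/2 .
\end{equation}
We recall some facts about polar representations \cite{HL71,Dad85}. If $W_J$ is reducible, then $V_J$ splits accordingly. If $g\in\{3,6\}$, then $m_s=m_t$. Up to orbit equivalence, the special corners are given by $SO(3)$ on traceless symmetric $3\times3$ matrices, by the isotropy representation of $G_2/SO(4)$, and by $SO(2)\times SO(k+2)$ on $\RR^2\otimes\RR^{k+2}$ with $k$ odd.

\subsection{The Borel construction and its path space}
Let $X=EG\times_GM$, which is simply connected. Let $P\to X$ be the path fibration, so that $P$ is contractible. For $U\subset Q$, write $M_U$, $X_U$, $P_U$ for the preimages of $U$. Then $X_{O_J}\simeq BK_J$, and
\[
F:=P_{Q^\circ}
\]
is the homotopy fiber of $BH\to X$, or equivalently of $L\to M$. For $U$ open and $Z$ closed, put $H_Z^*(X_U)=H^*(X_U,X_{U\setminus Z})$, and similarly for $P$. If $Z$ is a union of strata whose preimages in $M$ have codimension at least $c$, the Thom isomorphism, applied one stratum at a time, gives
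\begin{equation}\label{E:vanish}
H^j_Z(X_U)=0\qquad\text{for }j<c,
\end{equation}
also with local coefficients. We do not distinguish in notation between a class on $X$ and its pullback to $P$.

\begin{defini}
Let $U'\subset U$ be open subsets of $Q$. A \emph{Thom class} for $(U,U')$ is a homogeneous class $x\in H^*(X_U,X_{U'})$ of degree at least $2$ such that multiplication by $x$ is an isomorphism $H^*(X_U)\to H^*(X_U,X_{U'})$.
\end{defini}

Since $X$ is simply connected, the Serre spectral sequences of $P_U\to X_U$ and of the corresponding pair have constant coefficients $H^*(\Omega X)$. Comparing them shows that
\begin{equation}\label{E:pull}
\text{a Thom class $x$ induces an isomorphism }H^*(P_U)\xrightarrow{\ \cdot x\ }H^*(P_U,P_{U'}).
\end{equation}

\subsection{Twisted faces}
Let $\Gamma=\pi_1(X_{Q^\circ})=\pi_0(H)$ and $R=H^*(BH)$. We regard $\eps_s$ as the character of $\Gamma$ given by the determinant on $V_s$, and also as a rational local system of rank one. When $m_t=1$, let $h_t\in\Gamma$ be the class of the circle $K_t/H$. It generates the kernel of $\pi_0(H)\to\pi_0(K_t)$. Only the strata over these faces have codimension two in $M$. By general position, if $U$ is a nonempty open union of strata, then
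\begin{equation}\label{E:pi1}
\pi_1(X_U)=\Gamma/\langle h_t: m_t=1,\ Q_t^\circ\subset U\rangle .
\end{equation}
In particular, the $h_t$ generate $\Gamma$.

\begin{lemma}\label{L:twist}
\begin{enumerate}
\item $\Gamma$ acts trivially on $H^*(BH^0)$. Hence $R=H^*(BH^0)$, and $H^*(BH;\eps)=0$ for every nontrivial character $\eps$.
\item Faces of even multiplicity are not twisted.
\item If $\eps_s(h_t)=-1$, then $s\ne t$, and either $g_{st}=\infty$ or $\{s,t\}$ is a special corner.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $m_t=1$, the Lie algebra of $K_t$ is the sum of that of $H$ and a central line. So $h_t$ has a representative that centralizes $H^0$.

(2) The Euler class of the vertical tangent bundle of $BH\to BK_s$ lies in $H^{m_s}(BH;\eps_s)$. It is nonzero on the fiber when $m_s$ is even. Now apply (1).

(3) Since $h_t$ is represented in $K_t^0$, we have $s\neq t$. By (2), $m_s$ is odd. If $g_{st}=2$, the connected group $K_{\{s,t\}}^0$ acts on the summand $V_s$, so $\eps_s(h_t)=1$.
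\end{proof}

Let $\tau_s\in H^{m_s+1}_{Q_s}(X_{O_s};\eps_s)$ be the usual twisted Thom class of the normal bundle, and let $e_s\in H^{m_s+1}(BK_s;\eps_s)$ be its Euler class. Put
\[
x_s=\begin{cases}\tau_s&\text{if $s$ is not twisted,}\\ \tau_s^2&\text{if $s$ is twisted.}\end{cases}
\]

\begin{lemma}\label{L:face}
The class $x_s$ is a Thom class for $(O_s,Q^\circ)$.
\end{lemma}

\begin{proof}
Only the twisted case needs an argument. There $x_s=e_s\tau_s$, so it suffices to show that $e_s:H^*(BK_s)\to H^*(BK_s;\eps_s)$ is an isomorphism. This follows from the Gysin sequence, whose third term $H^*(BH;\eps_s)$ vanishes.
\end{proof}

\begin{lemma}\label{L:extend}
Let $U\subset Q$ be an open union of strata containing no special corner. Then the classes $x_s$, for $Q_s^\circ\subset U$, extend to classes in $H^*_{Q_s}(X_U)$, in such a way that $x_sx_u=0$ in $H^*_{Q_s\cap Q_u}(X_U)$ whenever $g_{su}\ge3$.
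\end{lemma}

\begin{proof}
Let $U_s$ be the union of the sets $O_J\subset U$ with $s\in J$. It is a neighbourhood of $Q_s\cap U$. By \eqref{E:pi1} and Lemma \ref{L:twist}(3), $\eps_s$ extends to a local system on $X_{U_s}$. The strata over $Q_s\setminus Q_s^\circ$ have codimension at least $m_s+3$. So by \eqref{E:vanish}, $\tau_s$ extends to $H^{m_s+1}_{Q_s}(X_{U_s};\eps_s)$. This extends $x_s$ to $H^*_{Q_s}(X_{U_s})=H^*_{Q_s}(X_U)$.

If $g_{su}=\infty$, then $Q_s\cap Q_u$ is empty. If $3\le g_{su}<\infty$, the degree $m_s+m_u+2$ of $\tau_s\tau_u$ is smaller than the codimension \eqref{E:codim}. Hence $\tau_s\tau_u=0$ by \eqref{E:vanish}, and $x_sx_u$ is a multiple of $\tau_s\tau_u$.
\end{proof}

\section{Group growth and loop space homology}\label{S:growth}

We need two known results. The first is due to Bott and Samelson \cite{BS58}; see \cite[Sections 3 and 4]{MMR25} for this formulation. We write $\ell$ for word length in $(W,S)$.

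\begin{thm}\label{T:BS}
The space $F$ has the homotopy type of a CW complex with one cell for each $w\in W$, of dimension between $\ell(w)$ and $(\max_s m_s)\,\ell(w)$. The cellular differential vanishes over $\ZZ_2$. It vanishes over $\QQ$ if no face is twisted.
\end{thm}

A finitely generated Coxeter group is virtually abelian or has exponential growth \cite[Chapter 17]{Dav08}. The flatness lemma \cite[Lemma 5.3]{MMR25}, which rests on \cite{BI94}, says that $N$ is flat if $W$ has subexponential growth. Together with Bieberbach's theorem, this gives the second result.

\begin{thm}\label{T:flat}
If $Q$ is flat, then $W$ is virtually abelian. Otherwise $W$ has exponential growth.
\end{thm}

\begin{lemma}\label{L:loop}
\begin{enumerate}
\item If $F$ has exponential growth over $\KK$, then so does $\Omega M$.
\item If $F$ has polynomial growth over $\QQ$, then $M$ is rationally elliptic.
\item If $W$ is virtually abelian, then $\Omega M$ has polynomial growth over every field.
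\end{enumerate}
\end{lemma}

\begin{proof}
The fibration $\Omega M\to F\to L$ gives $\beta_k(F;\KK)\le C\beta_k(\Omega M;\KK)$, where $C$ is the number of cells of $L$. This proves (1).

For the rest, replace $G$ by a finite cover $G_1\times T$, with $G_1$ simply connected and $T$ a torus. This does not change $F$. The homotopy fiber $F^0$ of $BH^0\to X$ is a finite cover of $F$. In case (2) it has polynomial growth over $\QQ$, because $BH^0\to BH$, and hence $F^0\to F$, is a rational cohomology isomorphism. In case (3) it has polynomial growth over every field, by counting cells.

Now $\Omega X\to F^0$ is, up to homotopy, a principal $H^0$-bundle, so $\Omega X$ has polynomial growth. Let $X_1=EG_1\times_{G_1}M$. The map $\Omega X\to T$, with fiber $\Omega X_1$, is onto on fundamental groups. It therefore has a section up to homotopy, and $\Omega X\simeq\Omega X_1\times T$. Finally, $\Omega M\to\Omega X_1$ is a principal fibration with connected fiber $\Omega G_1$, which has polynomial growth over every field by Bott's theorem. The Serre spectral sequence finishes the proof.
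\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
If $Q$ is flat, apply Theorem \ref{T:flat} and Lemma \ref{L:loop}(3). If it is not, $F$ has exponential growth over $\ZZ_2$ by Theorems \ref{T:flat} and \ref{T:BS}, and Lemma \ref{L:loop}(1) applies.
\end{proof}

The same argument over $\QQ$ is the proof of Theorem \ref{T:MMR}. We record what it gives.

\begin{cor}[\cite{MMR25}]\label{C:untwisted}
If no face is twisted, then $M$ is rationally elliptic if and only if $Q$ is flat.
\end{cor}

\section{Thom classes and growth}\label{S:thom}

\subsection{An upper bound}
The first estimate is a cohomological version of the double mapping cylinder argument of \cite{GH87}.

\begin{lemma}\label{L:upper}
Let $U_1,U_2\subset Q$ be open, with union $U$ and intersection $U_0$. Suppose that $(U_1,U_0)$ and $(U_2,U_0)$ have Thom classes. If $P_U$ has polynomial growth, then so does $P_{U_0}$.
\end{lemma}

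\begin{proof}
By excision and \eqref{E:pull}, $H^{j+1}(P_U,P_{U_2})\cong H^{j+1-d}(P_{U_1})$ for some $d\ge2$. Hence
\[
\beta_k(P_{U_2})\le\beta_k(P_U)+\beta_{k-1}(P_{U_1}),
\]
and the same holds with $U_1$ and $U_2$ exchanged. By induction, $\beta_k(P_{U_i})\le(k+1)\beta_k(P_U)$ for $i=1,2$. The sequence of the pair $(P_{U_1},P_{U_0})$ gives $\beta_k(P_{U_0})\le2\beta_k(P_{U_1})$.
\end{proof}

\subsection{A lower bound}
Let $Z,Z'\subset\partial Q$ be disjoint closed sets. By excision, $H_Z^*(P)$ is a module over $H^*(P_{Q\setminus Z'})$.

\begin{defini}
Homogeneous classes $y_1,\dots,y_r\in H^*_Z(P)$ are \emph{independent away from $Z'$} if the following holds. Whenever $\xi_i\in H^*(P_{Q\setminus Z'})$ and $\sum\xi_iy_i$ maps to zero in $H^*(P,F)$, we have $\xi_i|_F=0$ for all $i$. We then say that $Z$ \emph{carries $r$ classes away from $Z'$}.
\end{defini}

\begin{lemma}\label{L:lower}
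If $Z$ carries two classes away from $Z'$, and $Z'$ carries one class away from $Z$, then $M$ is rationally hyperbolic.
\end{lemma}

\begin{proof}
Let $f_Z(k)$ be the dimension of the image of $H^{\le k}(P_{Q\setminus Z})\to H^{\le k}(F)$. Since $P$ is contractible, the connecting homomorphisms identify the part of this image in degree $j>0$ with the image of $H^{j+1}_Z(P)\to H^{j+1}(P,F)$.

Lift a homogeneous basis of the image of $H^{\le k}(P_{Q\setminus Z'})$, and multiply the lifts by the two classes carried by $Z$. The products are linearly independent in $H^*(P,F)$. So $f_Z(k+D)\ge2f_{Z'}(k)$, where $D$ bounds the degrees of the three given classes. In the same way $f_{Z'}(k+D)\ge f_Z(k)$. As $f_Z(0)=1$, we get $\beta_{2Dj}(F)\ge2^j$. Now apply Lemma \ref{L:loop}(1).
\end{proof}

A \emph{marked set} is a triple $(Z,x,s)$, where $Z$ is a union of closed faces, $s$ is one of these faces, and $x\in H_Z^*(X)$ restricts to a Thom class for $(O_s,Q^\circ)$.

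\begin{lemma}\label{L:carry}
Let $(Z,x,s)$ be a marked set, and let $Z'\subset\partial Q$ be closed and disjoint from $Z$.
\begin{enumerate}
\item $Z$ carries one class away from $Z'$.
\item Let $(Z_1,x_1,u)$ be a marked set with $Q_s\not\subset Z_1$ and $Q_u^\circ\cap Z'=\emptyset$. If $x_1x=0$ in $H^*_{Z\cap Z_1}(X)$, then $Z$ carries two classes away from $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\xi x$ vanishes in $H^*(P,F)$, it vanishes in $H^*(P_{O_s},F)$. By \eqref{E:pull}, $\xi$ vanishes on $P_{O_s}$, and hence on $F$.

(2) Since $P$ is contractible, there is a class $a\in H^*(P_{Q\setminus Z_1})$ with coboundary $x_1$. Consider
\[
ax\in H_Z^*(P_{Q\setminus Z_1})=H^*_Z(P_{Q\setminus(Z\cap Z_1)}).
\]
Its coboundary in $H^*_{Z\cap Z_1}(P)$ is $\pm x_1x=0$. So $ax$ extends to a class $y\in H^*_Z(P)$. We claim that $x$ and $y$ are independent away from $Z'$.

Suppose that $\xi x+\xi'y$ vanishes in $H^*(P,F)$. Its restriction to $(P_{O_s},F)$ is $(\xi+\xi'a)x$, so $(\xi+\xi'a)|_F=0$ by \eqref{E:pull}. Apply the coboundary $H^*(F)\to H^{*+1}(P_{O_u},F)$ to this equation. Both $\xi$ and $\xi'$ are defined on $P_{O_u}$, so we obtain $\xi'x_1=0$ in $H^*(P_{O_u},F)$. By \eqref{E:pull} again, $\xi'|_F=0$. It follows that $\xi|_F=0$.
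\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:A}

If $Q$ is flat, then $M$ is rationally elliptic by Theorem \ref{T:C}. We prove the converse by induction on $\dim Q$, the case of a point being trivial. Let $M$ be rationally elliptic. By Corollary \ref{C:untwisted} we may assume that $\eps_s(h_t)=-1$ for some $s,t\in S$. There are no special corners, so $g_{st}=\infty$ by Lemma \ref{L:twist}(3).

\medskip\noindent\emph{Step 1: $s$ and $t$ commute with every element of $S'=S\setminus\{s,t\}$.}
By Lemma \ref{L:extend} with $U=Q$, each $r\in S$ gives a marked set $(Q_r,x_r,r)$. Suppose that $g_{su}\ge3$ for some $u\in S'$. Then $x_ux_s=0$. By Lemma \ref{L:carry}, $Q_s$ carries two classes away from $Q_t$, and $Q_t$ carries one away from $Q_s$. This contradicts Lemma \ref{L:lower}. The same argument applies with $s$ and $t$ exchanged. Hence $W=D_\infty\times W_{S'}$.

\medskip\noindent\emph{Step 2: $M$ is a double mapping cylinder.}
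Put $B_s=M_{Q_s}$, $B_t=M_{Q_t}$ and $E=M\setminus(B_s\cup B_t)$. By Step 1, the slice representation at each point of $B_t$ splits off $V_t$. So $B_t$ is a closed submanifold, with normal space $V_t$. Let $T$ be a thin tubular neighbourhood of $B_t$.

The sets $M_{O_J}$ with $t\in J$ cover $M\setminus B_s$, and this family is closed under intersections. Both $M_{O_J}$ and $T\cap M_{O_J}$ retract onto an orbit $G/K_J$. After $B_t$ is removed, both retract onto an orbit $G/K_{J\setminus\{t\}}$. By the gluing lemma for homotopy equivalences, the inclusions $T\to M\setminus B_s$ and $T\setminus B_t\to E$ are homotopy equivalences. The same holds for $B_s$. Thus $M$ is, up to homotopy, the double mapping cylinder of the two normal sphere bundles $B_s\leftarrow E\to B_t$.

Grove and Halperin \cite[\S1]{GH87} proved that in this situation the homotopy fiber of $E\to M$ is a nilpotent space with finite dimensional total rational homotopy. Hence $\bigoplus_{i\ge2}\pi_i(E)\otimes\QQ$ is finite dimensional, and the same is true for $B_t$.

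\medskip\noindent\emph{Step 3: $\pi_1(B_t)$ is finite.}
The kernels of $\pi_1(E)\to\pi_1(B_s)$ and $\pi_1(E)\to\pi_1(B_t)$ are cyclic. They are generated by the fibers $c_s$ and $c_t$, where $c_s=1$ if $m_s>1$. By van Kampen's theorem these two normal subgroups generate $\pi_1(E)$. So $\pi_1(B_t)$ is generated by the image of $c_s$. The bundle $E\to B_s$ is non-orientable along $c_t$, so $c_tc_sc_t^{-1}=c_s^{-1}$. Therefore $\pi_1(B_t)$ has order at most two.

\medskip\noindent\emph{Step 4: conclusion.}
By Steps 2 and 3, the universal cover $\widetilde B_t$ is compact and rationally elliptic. The quotient $B_t/G$ is $Q_t=N^t/W_{S'}$, where $N^t$ is the wall fixed by $t$. This wall is totally geodesic, so it has no conjugate points. Hence the action on $B_t$ is variationally complete, and so is the lifted action of a finite cover of $G$ on $\widetilde B_t$. The corners of the lifted action have the same types as corners of $Q$, so none is special. By induction, $N^t$ is flat. Then $W_{S'}$ is virtually abelian, so $W$ is too, and $Q$ is flat by Theorem \ref{T:flat}. \qed

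\section{Cohomogeneity two}\label{S:B}

\subsection{The cohomology of a corner}
We first describe the rings attached to a face, using the Gysin sequence and Lemma \ref{L:twist}. If $m_s$ is odd, then $H^*(BK_s^0)\to R$ is onto, with kernel generated by $e_s$. Lifting the polynomial generators of $R$ to $\Gamma$-invariant classes gives
\begin{equation}\label{E:odd}
H^*(BK_s^0)=R[e_s],
\end{equation}
where $\Gamma$ fixes $R$ and acts on $e_s$ by $\eps_s$. If $m_t$ is even, then $R_t:=H^*(BK_t^0)$ injects into $R$, so $\Gamma$ fixes it, and
\begin{equation}\label{E:even}
R=R_t\oplus\alpha R_t,\qquad \deg\alpha=m_t,\qquad\alpha^2\in R_t .
\end{equation}

The next lemma is local. It holds in any cohomogeneity.

\begin{lemma}\label{L:corner}
Let $v=\{s,t\}$ be a corner. If $v$ is special, then $s$ or $t$ is twisted. Moreover:
\begin{enumerate}
\item If $\nu(v)=1$, both faces are twisted, and $H^*(BK_v)$ restricts isomorphically to $H^*(BK_s)$ and to $H^*(BK_t)$.
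\item If $\nu(v)\ge2$, then $x_s$ extends to a class in $H^*(X_{O_v},X_{O_t})$. If $\nu(v)=2$, the extension is a Thom class for $(O_v,O_t)$. The same holds with $s$ and $t$ exchanged.
\item The pair $(O_v,O_v\setminus Q_v)$ has a Thom class $x_v$.
\item If $\nu(v)=\infty$, there is an $H^*(P_{O_v})$-linear map
\[
\lambda:H^*(P_{O_v},F)\to H^*(F)\qquad\text{with }\lambda(x_v)=1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=K_v$, $V=V_v$, $g=g_{st}$ and $R_v=H^*(BK)=H^*(BK^0)^\Gamma$. For corners that are not special, the extension in (2) is given by Lemma \ref{L:extend}. If $K$ preserves an orientation of $V$, then (3) is the usual Thom isomorphism. When $\nu(v)=2$, part (3) follows from (2): by the five lemma, $x_sx_t$ is a Thom class.

\smallskip\noindent\emph{Case 1: type $(3;1,1)$.}
The image of $K$ in $O(V)$ is $SO(3)$, so $V$ is oriented. The groups $K_s$ and $K_t$ act on $V_s$ and $V_t$ as $O(2)$, so both faces are twisted. The spaces $K/K_s$ and $K/K_t$ are real projective planes, which are rationally acyclic. This gives (1).

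\smallskip\noindent\emph{Case 2: $g=2$.}
Here $V=V_s\oplus V_t$, and $\tau_s$ is the twisted Thom class of the vector bundle over $BK$ with fiber $V_s$. Its sphere bundle is $BK_t$. As in Lemma \ref{L:face}, $x_s$ is a Thom class for $(O_v,O_t)$ if $\eps_s$ is trivial or if $H^*(BK_t;\eps_s)=0$. By \eqref{E:odd} and \eqref{E:even}, the only characters occurring in $H^*(BK_t^0)$ are $1$ and $\eps_t$. This proves (2) when $\nu(v)=2$. When $\nu(v)=\infty$, the orientation character $\eps_s\eps_t$ of $V$ is trivial.

\smallskip\noindent\emph{Case 3: $m_s$ and $m_t$ are even.}
Then $K/H$ has a cell decomposition with only even-dimensional cells, so its Euler characteristic is nonzero. The argument of Lemma \ref{L:twist}(2), applied to $BH\to BK$, shows that $H$ preserves the orientation of the tangent space of $K/H$. So $H$ preserves that of $V$, and so does $K=K^0H$.

\smallskip\noindent\emph{Case 4: $m_s$ is odd and $d_v$ is even.}
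This includes all remaining corners, and also those with $g=2$ and $\nu(v)=\infty$. We compute the equivariant cohomology $D$ of the $K^0$-action on the unit sphere of $V$ in two ways. Compare \cite{GM14} for such computations in cohomogeneity one.

By \eqref{E:odd}, the classifying space of $K_s\cap K^0$ has cohomology $R[z_s]$, where $z_s$ is $e_s$ or $e_s^2$. This ring surjects onto $R=H^*(B(H\cap K^0))$, so the Mayer--Vietoris sequence exhibits $D$ as a fiber product over $R$. We find $D=C/(f)$, with $C$ a polynomial ring, as follows.
\begin{itemize}
\item[(a)] If $m_t$ is odd, then $C=R[z_s,z_t]$ and $f=z_sz_t$.
\item[(b)] If $m_t$ is even, then $g=4$. By the argument for \eqref{E:pi1}, the group $\pi_0(H\cap K^0)$ is trivial or generated by $h_s$, so $z_s=e_s$. Thus $D=R_t+e_sR[e_s]$. By \eqref{E:even} we can take $C=R_t[z,y]$ and $f=y^2-\alpha^2z^2$, where $z$ and $y$ map to $e_s$ and $\alpha e_s$.
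\end{itemize}
On the other hand, $D$ and $d_v$ are even. So the Gysin sequence gives $D=H^*(BK^0)/(e)$, where $e\ne0$ is the Euler class of $V$.

Lift the generators of $C$ to eigenvectors of $\Gamma$. This defines an equivariant homomorphism $C\to H^*(BK^0)$, which is onto modulo $e$. The ring $D$ is not polynomial, so $e$ is decomposable in the polynomial ring $H^*(BK^0)$. Hence the homomorphism is onto. Both rings have Krull dimension $\dim D+1$, so it is an isomorphism. Thus
\[
R_v=C^\Gamma,\qquad\text{and $e$ is a nonzero multiple of $f$.}
\]

Suppose that $v$ is special. Then $\deg z_s+\deg z_t=d_v>\deg e_s+\deg e_t$. So one of $z_s,z_t$ is a square. The corresponding face is twisted, and $\Gamma$ fixes the corresponding variable. It follows that $R_v=R[x_s,x_t]$, where $x_s$ and $x_t$ stand for their images in the absolute cohomology of $BK_s$ and $BK_t$. Restriction to $H^*(BK_t)=R[x_t]$ is onto, with kernel $(x_s)$. This proves (2).

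In case (b), $\Gamma$ acts on both $z$ and $y$ by $\eps_s$. So it fixes $e$, and $V$ is oriented. This completes the proof of (3).

\smallskip\noindent\emph{Proof of (4).}
If $\nu(v)=\infty$, we have shown that
\[
R_v=A[z_1^2,z_1z_2,z_2^2],
\]
where $(A,z_1,z_2)$ is $(R,z_s,z_t)$ or $(R_t,z,y)$. The restriction $\rho:R_v\to R$ is the inclusion on $A$, and it kills the three other generators. Let $I=\ker\rho$. Then $I/I^2$ is a free $A$-module on these three generators. The class $e$, which is the image of $x_v$, is a nonzero multiple of $z_1z_2$ or of $z_2^2-\alpha^2z_1^2$. So there is an $R_v$-linear map $\theta:I\to R$ with $\theta(e)=1$. Also, $R=A\oplus A'$ as $R_v$-modules, where $A'$ is $0$ or $\alpha R_t$.

The map $\rho$ is a rational model of $BH\to BK$. Indeed, $R_v$ is a hypersurface ring, so $BK$ has a Sullivan model with a single odd generator $\eta$, whose differential is the defining relation. Any map from this model to the evenly graded model $R$ of $BH$ kills $\eta$, and so factors through $R_v$.

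Let $\Lambda Y\to\Lambda Y\otimes\Lambda\bar Y$ be a Sullivan model of $P\to X$. Since $X$ is simply connected, the Eilenberg--Moore theorem shows that $F\subset P_{O_v}$ is modelled by
\[
\rho\otimes1:R_v\otimes\Lambda\bar Y\to R\otimes\Lambda\bar Y,
\]
with differentials induced by a map $\Lambda Y\to R_v$. The relative cochains are therefore quasi-isomorphic, as a module over $R_v\otimes\Lambda\bar Y$, to the direct sum of $I\otimes\Lambda\bar Y$ and a shifted copy of $A'\otimes\Lambda\bar Y$. Define $\lambda$ by $\theta\otimes1$ on the first summand and by zero on the second.
\end{proof}

\subsection{Reduced sides}
Now let $\dim Q=2$. Since $W$ is infinite, $Q$ is a polygon with at least three corners. Call a corner \emph{essential} if $\nu(v)\ne1$. A \emph{reduced side} is a closed arc of $\partial Q$ between two consecutive essential corners.

By Lemma \ref{L:corner}(1) and the Mayer--Vietoris sequence, we have the following principle.
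\begin{equation}\label{E:invisible}
\text{If $\nu(v)=1$, $s\in v$ and $U\cap O_v=O_s$, then }H^*(X_{U\cup O_v})\cong H^*(X_U).
\end{equation}
Let $\sigma\subset\partial Q$ be an open arc joining two distinct corners and containing no essential corner. By \eqref{E:invisible} and Lemma \ref{L:face}, the pair $(Q^\circ\cup\sigma,Q^\circ)$ has a Thom class. On each face $s$ of $\sigma$, it restricts to a nonzero multiple of $x_s$.

Suppose that there are at least three essential corners, and let $Z$ be a reduced side. By Lemma \ref{L:corner}(2) and Mayer--Vietoris, the Thom class of the interior of $Z$ extends over both endpoints, to a class $x_Z\in H^*_Z(X)$. So $(Z,x_Z,s)$ is a marked set for every face $s$ of $Z$. If two reduced sides $Z,Z_1$ meet at a corner $v$ with $3\le\nu(v)<\infty$, then $v$ is not special, and Lemma \ref{L:extend} with $U=O_v$ gives
\begin{equation}\label{E:zero}
x_{Z_1}x_Z=0\quad\text{in }H^*_{Z\cap Z_1}(X).
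\end{equation}

\subsection{Proof of Theorem \ref{T:B}}
Write $\kappa=\sum_v(1-1/\nu(v))$.

If no face is twisted, then $\nu(v)$ is the actual order of each corner. By the Gauss--Bonnet theorem, $\kappa\ge2$, with equality exactly when $W$ is virtually abelian. The result then follows from Theorem \ref{T:flat} and Corollary \ref{C:untwisted}.

So assume that some face is twisted. A twisted face has odd multiplicity, and by the definition of $\nu$ its corners have rational order $1$, $2$ or $\infty$. Both faces at a corner of rational order $1$ are twisted. Hence, if there are at least three essential corners,
\begin{equation}\label{E:ends}
\text{some reduced side has both endpoints of rational order $2$ or $\infty$.}
\end{equation}

\medskip\noindent\emph{Suppose that $\kappa\le2$.}
There are three possibilities:
\begin{itemize}
\item there are at most two essential corners;
\item there are three, and by \eqref{E:ends} two of them have rational order $2$;
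\item there are four, all of rational order $2$.
\end{itemize}
In each case we can choose disjoint sets $Z_1,Z_2\subset\partial Q$ that together contain all essential corners, each being either a corner or a reduced side whose endpoints have rational order $2$. Put $U_1=Q\setminus Z_2$, $U_2=Q\setminus Z_1$ and $U_0=U_1\cap U_2$.

Let $N_1$ be the union of the sets $O_v$ over the corners $v\in Z_1$. The pair $(N_1,N_1\setminus Z_1)$ has a Thom class. If $Z_1$ is a corner, this is Lemma \ref{L:corner}(3). If $Z_1$ is a reduced side, then $x_{Z_1}$ is a Thom class on each $O_v$, by parts (1) and (2) of that lemma. It is then one on $N_1$, by Mayer--Vietoris and the five lemma.

The set $U_1$ is obtained from $N_1$ by adding corners of rational order $1$, one at a time. By \eqref{E:invisible} and excision, $(U_1,U_0)$ has a Thom class. Likewise $(U_2,U_0)$ has one. Since $P$ is contractible, Lemma \ref{L:upper} shows that $P_{U_0}$ has polynomial growth.

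Finally, $U_0=Q^\circ\cup\sigma_1\cup\sigma_2$ for two disjoint open arcs $\sigma_i$ without essential corners. Both pairs $(Q^\circ\cup\sigma_i,Q^\circ)$ have Thom classes. A second application of Lemma \ref{L:upper} shows that $F$ has polynomial growth. So $M$ is rationally elliptic, by Lemma \ref{L:loop}(2).

\medskip\noindent\emph{Suppose that $\kappa>2$.}
There are at least three essential corners. We find sets $Z,Z'$ to which Lemma \ref{L:lower} applies.

If there are five or more, take a reduced side $Z$ and two different reduced sides $Z',Z_1$ disjoint from it. Lemma \ref{L:carry} provides the required classes.

If there are four, one of them, $v$, has $\nu(v)\ge3$. Let $Z$ be a reduced side ending at $v$, and let $Z'$ be the opposite reduced side. Then $Z'$ carries one class away from $Z$, by Lemma \ref{L:carry}(1).

If there are three, then by \eqref{E:ends} one of them, $w$, has $\nu(w)=\infty$, and another, $v$, has $\nu(v)\ge3$. Let $Z'=\{w\}$, and let $Z$ be the opposite reduced side, which ends at $v$. The class $x_w$ is independent away from $Z$. Indeed, if $\xi x_w$ vanishes in $H^*(P,F)$, then $\xi|_F=\lambda(\xi x_w)=0$ by Lemma \ref{L:corner}(4).

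In the last two cases it remains to show that $Z$ carries two classes away from $Z'$. If $\nu(v)<\infty$, let $Z_1$ be the other reduced side at $v$, and apply \eqref{E:zero} and Lemma \ref{L:carry}(2). If $\nu(v)=\infty$, we use $x_Z$ and $x_v$, both regarded in $H_Z^*(P)$. Suppose that $\xi x_Z+\xi'x_v$ vanishes in $H^*(P,F)$. Restrict first to $(P_{O_s},F)$, for a face $s$ of $Z$. There $x_v$ vanishes, so $\xi|_F=0$. Then restrict to $(P_{O_v},F)$ and apply $\lambda$. This gives
\[
0=\xi|_F\,\lambda(x_Z)+\xi'|_F=\xi'|_F .
\]
So $x_Z$ and $x_v$ are independent away from $Z'$, and $M$ is rationally hyperbolic. \qed

\section{Counterexamples}\label{S:D}

We use the reconstruction theorem of Grove and Ziller \cite[Theorem A]{GZ12}, together with the extension of metrics in \cite{Men16}. Let $Q$ be a chamber with a Riemannian orbifold metric. Assign to its strata subgroups $K_J\subset G$, increasing with $J$, and polar representations of the $K_J$ whose chambers and isotropy groups match the local picture of $Q$. Then there is a polar $G$-manifold $M=(G\times Q)/\!\sim$ with these isotropy groups and with quotient isometric to $Q$. By general position, $\pi_1(M)$ is the quotient of $\pi_1(G/H)$ by the normal closure of the circles $K_t/H$ with $m_t=1$.

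\subsection{Cubes}\label{SS:cubes}
Let $Q$ be a nonpositively curved Coxeter orbifold that is combinatorially an $n$-cube, with pairs of opposite faces $a_i,b_i$. Assume that no face lies on two corners of angle different from $\pi/2$.

For each such corner, choose a polar representation of a connected group that has cohomogeneity two and the given angle. For each remaining face, take $SO(2)$ acting on $\RR^2$. Let $(G,V)$ be the product of all these representations. Its chamber $C$ is a simplicial cone whose faces correspond to those of $Q$. Assign to each stratum of $Q$ the isotropy group of the corresponding stratum of $C$.

The resulting manifold $M$ has the same principal orbit and the same circles $K_t/H$ as $V$. Hence $\pi_1(M)=\pi_1(V)=1$. The action on $M$ is variationally complete, since $Q$ is developable \cite[Chapter III.$\mathcal G$]{BH99} and has no conjugate points. The faces that come from the factors $SO(2)$ are not twisted.

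\begin{proof}[Proof of Theorem \ref{T:D}(1)]
Take a hyperbolic quadrilateral with angles $\pi/g$, $\pi/2$, $\pi/2$, $\pi/2$, and use the given special representation at the first corner. That corner has $\nu\le2$. Each of the others is a right angle on an untwisted face, so it has $\nu=2$. Now apply Theorem \ref{T:B}.
\end{proof}

\begin{lemma}\label{L:cube}
If every corner of the cube $Q$ that is not a right angle is given the type $(6;1,1)$, then $M$ is rationally elliptic.
\end{lemma}

\begin{proof}
Lemmas \ref{L:face} and \ref{L:corner} do not use compactness, so they apply to each factor of $V$. Together with the K\"unneth theorem, they give for each face $s$ an equivariant class on $V$, supported over that face, which is a Thom class for $(O_J,O_{J\setminus\{s\}})$ whenever $s\in J$. A strata-preserving map $Q\to C$ induces an equivariant map $M\to V$, which is an equivalence of Borel constructions over each $O_J$. By pulling back, we obtain classes $x_s\in H^*_{Q_s}(X)$ with the same property.

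Let $U_k=Q\setminus\bigcup_{i\le k}(Q_{a_i}\cup Q_{b_i})$. Then $U_{k-1}$ is the union of $U_{k-1}\setminus Q_{b_k}$ and $U_{k-1}\setminus Q_{a_k}$, and these sets intersect in $U_k$. The first is a union of sets $O_J$ with $a_k\in J$. So by Mayer--Vietoris, $x_{a_k}$ is a Thom class for $(U_{k-1}\setminus Q_{b_k},U_k)$. The same holds with $a_k$ and $b_k$ exchanged. Applying Lemma \ref{L:upper} $n$ times shows that $F=P_{U_n}$ has polynomial growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}(2)]
By Lemma \ref{L:cube} it suffices to construct the cubes. For constant curvature $-1$ and $n=3$, take the hyperbolic Lambert cube, with angle $\pi/6$ along three edges no two of which lie on a common face, and right angles elsewhere. It exists by Andreev's theorem \cite{And70}.

For general $n$, consider the metric $dr^2+\phi(r)^2d\vartheta^2$ on the sector $0\le\vartheta\le\pi/6$. Choose $\phi$ smooth and convex, with $\phi(r)=r$ near $0$ and $\phi'=3$ outside a small interval. This metric is nonpositively curved and has angle $\pi/6$ at its vertex. Outside a small neighbourhood of the vertex, it is isometric to the complement of a small quarter disc in the flat quadrant.

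Start with the flat cube $[0,1]^n$, with coordinates $u_i$ and faces $a_i=\{u_i=0\}$, $b_i=\{u_i=1\}$. For each $i<n$, insert the metric above near the corner $(1,0)$ of the $(u_i,u_{i+1})$-square, and take the product with the remaining directions. The regions modified for consecutive values of $i$ are disjoint. For other pairs of values, the modifications involve different coordinates. So the result is locally a product of nonpositively curved surfaces and a flat factor.

The Coxeter diagram is the path $a_1,b_1,a_2,\dots,a_n,b_n$, with labels alternating between $\infty$ and $6$. It is connected, and for $n\ge2$ it is neither spherical nor affine.
\end{proof}

\subsection{The role of the orientation characters}

\begin{proof}[Proof of Theorem \ref{T:D}(3)]
Let $U(2)$ act on complex symmetric $2\times2$ matrices by $A\cdot Z=AZA^T$. This is a corner of type $(4;1,1)$, with
\[
H=O(1)\times O(1),\qquad K_s=O(2),\qquad K_t=O(1)\times U(1),
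\]
and with $\eps_s=\det$ and $\eps_t=1$.

Let $\psi:U(2)\to SO(3)$ be either the trivial homomorphism, or the determinant followed by the inclusion of the rotations about the first axis. Embed $U(2)$ in $G=U(2)\times SO(3)\times SO(2)$ as the graph of $\psi$. Let $T_1\subset SO(3)$ be the group of rotations about the third axis, and let $T_2$ be the last factor of $G$. In both cases $K_s$ normalizes $T_1$.

Take a hyperbolic quadrilateral with faces $s,t,s',t'$ in cyclic order, with angle $\pi/4$ between $s$ and $t$ and right angles elsewhere. Put $K_{s'}=HT_2$ and $K_{t'}=HT_1$. The first acts on $V_{s'}=\RR^2$ through $T_2$. The second acts on the plane $V_{t'}$ of the first two axes, through $SO(3)$. To the four corners assign the groups $U(2)$, $K_tT_2$, $HT_1T_2$ and $K_sT_1$. At the three right angles use the direct sums of the representations of the adjacent faces.

All multiplicities equal $1$. Both manifolds are simply connected, because the circles of $s$ and $t$ normally generate $\pi_1(U(2)/H)$, while $T_1$ and $T_2$ generate $\pi_1(G/U(2))$.

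If $\psi$ is trivial, then $\eps_{s'}=\eps_{t'}=1$, and all four corners have $\nu=2$. Otherwise $\eps_{t'}=\det=\eps_s$, and the corner $\{s,t'\}$ has $\nu=\infty$. The sum in Theorem \ref{T:B} equals $2$ in the first case and $5/2$ in the second.
\end{proof}

\section{Ellipticity and topological entropy}\label{S:entropy}

By work of Gromov, Yomdin and Paternain, if $\Omega M$ has exponential growth over some field, then the geodesic flow of every smooth metric on $M$ has positive topological entropy; see \cite[Chapter 5]{Pat99}. Theorem \ref{T:C} therefore has the following consequence.

\begin{cor}
If $M$ admits a variationally complete action whose quotient is not flat, then every smooth Riemannian metric on $M$ has positive topological entropy.
\end{cor}

This applies to the manifolds of Theorem \ref{T:D} and to the counterexamples of \cite{MMR25}. For the latter it removes the restriction to invariant metrics in \cite[Theorem 4]{MMR25}. For the five-dimensional ones, that conclusion also follows from the work of Paternain and Petean \cite{PP03}.

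\end{document}
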